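\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[height=22.5cm,width=15.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie g}\newcommand{\h}{\lie h}\newcommand{\n}{\lie n}
\newcommand{\p}{\lie p}\newcommand{\q}{\lie q}\newcommand{\s}{\lie s}
\newcommand{\rr}{\lie r}\newcommand{\uu}{\lie u}\newcommand{\cc}{\lie c}
\newcommand{\el}{\lie l}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}\newcommand{\FF}{\mathbb F}\newcommand{\NN}{\mathbb N}
\newcommand{\Sph}{\mathbb S}\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
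\DeclareMathOperator{\supp}{supp}

\title[Spherical subalgebras in higher rank]{Classification of amenable spherical subalgebras in arbitrary real rank and of spherical subalgebras in real rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the amenable spherical subalgebras of every real semisimple Lie algebra, as well as all non-reductive spherical subalgebras of the simple Lie algebras of real rank $2$, in terms of their reductive parts. The subalgebras need not be algebraic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a real semisimple Lie algebra with adjoint group $G$ and minimal parabolic subgroup $Q_0$. A subalgebra $\h$ of $\g$ is \emph{spherical} if the corresponding connected group has an open orbit in $G/Q_0$.

The reductive spherical subalgebras have been classified in \cite{KKPS1} for simple $\g$, and in \cite{KKPS2} for semisimple $\g$ under an indecomposability assumption. The non-reductive ones have been listed in real rank $1$. There Kimelfeld \cite{Ki} and Kr\"otz and Schlichtkrull \cite{KS} reduced the problem to transitive actions on spheres, and Knauss and Miebach \cite{KM} gave tables of the algebraic ones. All of these lie in a minimal parabolic subalgebra. For complex groups, the spherical subgroups of a Borel subgroup were classified in every rank by Luna \cite{Lu} and Avdeev \cite{Av1}, see also \cite{Av2}. The real problem does not reduce to the complex one, as the continuous families in \cite{KM} show.

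In this paper we remove the assumptions on the rank and on algebraicity. Up to conjugation, an algebraic subalgebra can be written as
\[
\h=\rr\oplus\s\oplus(\n\ominus W)\subset\el\oplus\n ,
\]
where $\el\oplus\n$ is a smallest parabolic subalgebra containing $\h$, the algebra $\rr\subset\el$ is reductive with compact center, $\s$ is split and central in $\el$, and $\ominus$ denotes an orthogonal complement. We call $\h$ \emph{conformal} if the non-compact simple ideals of $\rr$ act trivially on $W$. An arbitrary subalgebra is called conformal if its algebraic hull is. The following subalgebras are conformal:
\begin{itemize}
\item every \emph{amenable} subalgebra, i.e., one with compact Levi factor, and in particular every solvable subalgebra and every subalgebra of a minimal parabolic subalgebra;
\item \emph{every} subalgebra, if all simple ideals of $\g$ have real rank at most $1$.
\end{itemize}
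Our results can be summarized as follows. The precise statements are Theorems~\ref{main}, \ref{conj} and~\ref{ranktwo} and Corollary~\ref{nonalg}.

\begin{theorem}
Let $\g$ be a real semisimple Lie algebra.
\begin{enumerate}[(1)]
\item The conformal spherical algebraic subalgebras of $\g$ are described by a marking of the restricted Dynkin diagram, which determines sets of roots $\Psi_1,\dots,\Psi_k$, and by $\rr$-modules $W_i$ in the root spaces belonging to $\Psi_i$. These data are subject to a transitivity condition on the product of the spheres in the $W_i$, a linear condition on $\s$, and one of three explicit rules at each node.
\item Two such subalgebras are conjugate if and only if they are related by a sequence of elementary reflections and an element of the Levi subgroup.
\item If $\g$ is simple of real rank $2$, then every other non-reductive spherical algebraic subalgebra either occurs in a table with seven lines, or $W$ is the standard module $\FF^2$ of an ideal $\lie{sl}(2,\FF)$ of $\rr$.
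\item The non-algebraic spherical subalgebras are obtained from the algebraic ones by choosing a subspace that contains the derived algebra and is transversal to a generic isotropy algebra.
\end{enumerate}
\end{theorem}

The algebra $\rr$ is a parameter of the classification, just as arbitrary compact subalgebras are parameters in \cite{KM}. For subalgebras of a minimal parabolic subalgebra, Proposition~\ref{spheres} says exactly which $\rr$ and which modules $W_i$ satisfy the transitivity condition. In general $\rr$ is a reductive spherical subalgebra of $\el$, and that proposition is applied to its generic isotropy algebra. We do not classify the non-conformal spherical subalgebras in real rank at least $3$.

Let us describe the organization of the paper. Section~2 contains a criterion for sphericity. In Section~3 we explain the strategy and treat products of spheres. In Section~4 we attach a marked diagram to $\h$ by letting $\n$ act on $W$ through polynomial vector fields. For complex groups this idea and the resulting diagrams are due to Luna, while active roots and elementary reflections are modelled on \cite{Av1}. The specifically real phenomena are caused by root multiplicities. They appear in Section~5, where they are controlled by Clifford modules. There we also exhibit a family, obtained from subspaces found in \cite{DDR}, which is missing from the table for $\lie{sp}(n,1)$ in \cite{KM}. Section~6 deals with real rank $2$.

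\section{Characterization of spherical subalgebras}

Let $\g=\lie k\oplus\p$ be a Cartan decomposition with involution $\theta$, and let $\langle\,,\rangle$ be the associated inner product on $\g$. Let $\lie a\subset\p$ be maximal Abelian, with restricted root system $\Sigma$, simple roots $\Pi$ and $M=\mathcal Z_K(\lie a)$. We identify $\Pi$ with its Dynkin diagram. For root multiplicities we refer to \cite[Chapter~X]{He}.

A subset $\Theta\subset\Pi$ determines a parabolic subgroup $Q=LN$ with Lie algebra $\q=\el\oplus\n$. We put $\lie a_\Theta=\bigcap_{\beta\in\Theta}\ker\beta$, $K_\Theta=K\cap L$ and
\[
\F=L/(L\cap\theta Q_0)=K_\Theta/M .
\]
For $0\ne\mu\in\NN(\Pi\setminus\Theta)$ let $\n_\mu$ be the sum of the root spaces $\g_\nu$ with $\nu\in\mu+\NN\Theta$. This is an $L$-module. We write $H,R,S,U,C$ for the connected groups with Lie algebras $\h,\rr,\s,\uu,\cc$, and $\Sph(V)$ for the unit sphere in $V$. The following standard facts will be used throughout.
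\begin{enumerate}
\item[(F1)] The support of a root is connected, and the simple root spaces generate the positive ones. Hence the $\n_\alpha$, $\alpha\in\Pi\setminus\Theta$, generate $\n$. Moreover, $\n_\alpha$ is spanned by the spaces $\g_\alpha^y:=\Ad(g)\g_\alpha$, $y=gM\in\F$, which depend $L$-equivariantly on $y$.
\item[(F2)] If $0\ne X\in\g_\delta$, then $X$ and $\theta X$ generate a copy of $\lie{sl}(2,\RR)$. Hence $\ad X\colon\g_{\nu-\delta}\to\g_\nu$ is surjective if $(\nu,\delta^\vee)\geq1$, and bijective if $(\nu,\delta^\vee)=1$.
\end{enumerate}

We call $\rr\subset\el$ \emph{elliptic} if it is a $\theta$-stable algebraic subalgebra with center in $\lie k$ that lies in no proper parabolic subalgebra of $\el$. An algebraic subalgebra is in \emph{normal form} if $\h=\rr\oplus\s\oplus\uu$ with $\rr$ elliptic, $\s\subset\lie a_\Theta$ and $\uu\subset\n$. Then $W:=\n\ominus\uu$ is an $RS$-module.

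\begin{lemma}\label{normal}
Every algebraic subalgebra $\h$ is conjugate to one in normal form. If $\h$ lies in a minimal parabolic subalgebra, one may take $\Theta=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $\q$ is minimal among the parabolic subalgebras containing $\h$. By \cite{BT} the image of $\h$ in $\q/\n$ has trivial unipotent radical, so $\uu=\h\cap\n$ is the unipotent radical of $\h$. By \cite{Mo1,Mo2}, a reductive complement of $\uu$ is $Q$-conjugate to a $\theta$-stable subalgebra of $\el$. Let $\s$ be the intersection of its center with $\p$. An element of $\el\cap\p$ outside $\lie a_\Theta$ has its centralizer in a proper parabolic subalgebra of $\el$. Thus $\s\subset\lie a_\Theta$.
\end{proof}

Let $\h$ be in normal form. We introduce coordinates on $N/U$. Put $\lie v_0=\n$. As long as $\lie v_{i-1}\neq\uu$, nilpotency gives $\uu+[\lie v_{i-1},\lie v_{i-1}]\ne\lie v_{i-1}$, and we choose a maximal proper $RS$-submodule $\lie v_i$ containing this space. Then $W=W_1\oplus\dots\oplus W_k$ with irreducible modules $W_i=\lie v_{i-1}\ominus\lie v_i$, and
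\[
W\to N/U,\qquad (x_1,\dots,x_k)\mapsto\exp(x_1)\cdots\exp(x_k)U,
\]
is an $RS$-equivariant diffeomorphism. So every $X\in\n$ defines a polynomial vector field $\xi_X$ on $W$. We have $\uu=\{X:\xi_X(0)=0\}$, and $\xi_X(0)=X$ for $X\in W$. Since $\lie v_i$ is an ideal of $\lie v_{i-1}$ with Abelian quotient,
\begin{equation}\label{tri}
\text{the $W_i$-component of $\xi_X$ depends only on $x_1,\dots,x_{i-1}$.}
\end{equation}

The next result is the real version of \cite[Proposition~I.1]{Br}.

\begin{proposition}\label{crit}
A subalgebra in normal form is spherical if and only if $RS$ has an open orbit in $\F\times W$.
\end{proposition}

\begin{proof}
The dense $Q$-orbit in $G/\theta Q_0$ is $N\times\F$, where $U$ acts on $N$ by left translation and $RS$ acts on $N$ by conjugation. By the above coordinates and inversion it is $RS$-equivariantly diffeomorphic to $U\times W\times\F$, with $U$ acting on the first factor.
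\end{proof}

\begin{corollary}\label{nonalg}
Let $\h$ be in normal form and let $z\in\F\times W$ have an open $RS$-orbit. Every subspace $\h_0$ with
\[
[\h,\h]\subset\h_0\subset\h\qquad\text{and}\qquad\h_0+(\rr\oplus\s)_z=\h
\]
is a spherical subalgebra. Up to conjugation every spherical subalgebra $\h_0$ of $\g$ arises in this way, with $\h$ its algebraic hull.
\end{corollary}

\begin{proof}
A subalgebra and its algebraic hull have the same derived algebra, and any subspace between $[\h,\h]$ and $\h$ is an ideal. An ideal $\h_0$ of $\h$ is spherical if and only if $\h_0+\h_x=\h$ for the points $x$ of some open $H$-orbit. By the previous proof, such an orbit contains a point $x=(e,z)$, and there $\h_x=(\rr\oplus\s)_z$.
\end{proof}

A subalgebra in normal form is conformal if $[\rr\cap\p,W]=0$, i.e., if $R$ acts orthogonally on $W$. This holds if $\rr$ is compact. It also holds if all simple ideals of $\g$ have real rank at most $1$, for then the non-compact simple ideals of $\el$ commute with $\n$.

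\begin{proposition}\label{critconf}
Let $\h$ be conformal and in normal form. Let $W_1,\dots,W_k$ be the weight spaces of $\s$ in $W$, with weights $\lambda_1,\dots,\lambda_k$. Then $\h$ is spherical if and only if the $\lambda_i$ are linearly independent and
\begin{equation}\tag{T}\label{T}
R\text{ has an open orbit in }\F\times\Sph(W_1)\times\dots\times\Sph(W_k).
\end{equation}
\end{proposition}

\begin{proof}
A dense open subset of $\F\times W$ is the product of $\F\times\prod\Sph(W_i)$ and $(\RR^{>0})^k$. Here $R$ acts only on the first factor and $S$ only on the second one.
\end{proof}

Under \eqref{T} the weight spaces are irreducible. Up to order they are therefore the spaces $W_i$ appearing in \eqref{tri}.

\section{Strategy of the classification}

By Proposition~\ref{critconf} there are two problems. We have to decide when \eqref{T} holds, and we have to find the positions of the $W_i$ in $\n$ for which $\n\ominus W$ is a subalgebra. The second problem is almost void in real rank $1$, and it occupies Sections~4 and~5.

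Condition \eqref{T} says that $\rr$ is spherical in $\el$ and that the isotropy algebra $\rr_y$ of a point in an open orbit in $\F$ is transitive on the product of those $\Sph(W_i)$ that have positive dimension. If $\Theta=\emptyset$, then $\F$ is a point and $\rr_y=\rr$ is any compact subalgebra of $\lie m$. If $\rr$ is compact, then the first requirement is the factorization $\lie k_\Theta=\rr+\lie m$, for which see \cite{On}, and we may take $\rr_y=\rr\cap\lie m$.

By the theorem of Montgomery, Samelson and Borel, see \cite[\S18]{On}, the subalgebras of $\lie{so}(V)$, $\dim V\ge2$, that are transitive on $\Sph(V)$ are
\begin{equation}\label{MSB}
\lie{so}(n),\ \lie u(n),\ \lie{su}(n),\ \lie{sp}(n),\ \lie{sp}(n)\oplus\lie u(1),\ \lie{sp}(n)\oplus\lie{sp}(1),\ \g_2,\ \lie{spin}(7),\ \lie{spin}(9)
\end{equation}
in their usual representations. Transitive actions on products of spheres are a classical subject, see \cite{On}. We include a proof of the linear statement that we need.

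\begin{proposition}\label{spheres}
A subalgebra $\cc\subset\bigoplus\lie{so}(V_i)$, where all $\dim V_i\geq2$, is transitive on $\prod\Sph(V_i)$ if and only if the following conditions hold.
\begin{enumerate}[(1)]
\item Its image in each $\lie{so}(V_i)$ occurs in \eqref{MSB}.
\item Its characters on the two-dimensional $V_i$ are linearly independent.
\item A simple ideal of rank at least $2$ acts non-trivially on one or two of the $V_i$. In the latter case it is $\lie{su}(4)$ on $\CC^4\oplus\RR^6$, or $\lie{spin}(7)$ on $\RR^8\oplus\RR^7$, or $\lie{so}(8)$ on two inequivalent modules of dimension $8$.
\item Take the ideals isomorphic to $\lie{sp}(1)$ as the vertices of a graph. Each $V_i$ on which $\cc$ acts as $\lie{so}(4)$ defines an edge, and each other $V_i$ of dimension $3$ or $4$ defines a mark at the vertex acting on it. Then every component is a tree with at most one mark.
\end{enumerate}
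\end{proposition}

\begin{proof}
Suppose that $\cc$ is transitive. Then (1) and (2) are clear.

Let a simple ideal $\cc'$ of rank at least $2$ act non-trivially on $V_1$ and $V_2$. By \eqref{MSB} it is transitive on both spheres, and $\dim V_i\geq5$. Suppose that $V_1\cong V_2$ as $\cc'$-modules, and let $(\varphi_a)$ be an orthonormal basis of $\operatorname{Hom}_{\cc'}(V_1,V_2)$. It has at most four elements, so the $C$-invariant function $\sum_a\langle\varphi_av_1,v_2\rangle^2$ is not constant on the spheres. Hence $V_1\not\cong V_2$. Besides the pairs in (3), this leaves $\lie{sp}(2)$ on $\HH^2\oplus\RR^5$ and $\lie{spin}(9)$ on $\RR^{16}\oplus\RR^9$. There the Hopf map $f$ yields the invariant $\langle f(v_1),v_2\rangle$. Three inequivalent modules exist only for $\lie{so}(8)$, and there the triality form is invariant. This proves (3).

The product of the spheres of dimension $2$ and $3$ is simply connected, so the semisimple part of $C$ is transitive on it. A cycle in the graph would give an invariant $\operatorname{Re}(x_1\cdots x_l)$ on $\HH^l$. For a tree with $v$ vertices and $a$ marks, counting dimensions gives $3v\geq3(v-1)+2a$. This proves (4).

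Conversely, assume (1)--(4). We move a given point to a base point in three steps. The center takes care of the circles. The ideals $\lie{sp}(1)$ then take care of the spheres of dimension $2$ and $3$, if we work outwards from the mark in each tree. Finally, the ideals of higher rank take care of the remaining spheres. In the three cases in (3) we use that the isotropy groups $\mathrm{Sp}(2)$, $\mathrm{SU}(4)$ and $\mathrm{Spin}(7)$ are transitive on $\Sph^7$. No step disturbs the previous ones.
\end{proof}

\section{Marked diagrams}

\subsection{Notation}

A node $\alpha\in\Pi\setminus\Theta$ is \emph{attached} if it has a neighbor in $\Theta$. In this case $T_\alpha$ denotes the union of $\{\alpha\}$ and the components of $\Theta$ adjacent to $\alpha$.

A \emph{marked diagram} over $\Theta$ consists of a subset $\Pi_0\subset\Pi\setminus\Theta$, a partition of $\Pi_0$ into classes $I_1,\dots,I_k$, and integers $m(j,\alpha)\geq0$ for $1\leq j\leq k$ and $\alpha\in\Pi_0$. We denote the index of the class of $\alpha$ by $i(\alpha)$, and we draw an arrow $j\to\alpha$ if $m(j,\alpha)>0$. We require:
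\begin{enumerate}
\item[(D1)] The classes can be, and will be, numbered so that $j\to\alpha$ implies $j<i(\alpha)$.
\item[(D2)] If $j\to\alpha$ and $\beta\in I_j$, then $m(j,\alpha)\leq-(\alpha,\beta^\vee)$. If moreover $2\beta\in\Sigma$, then $m(j,\alpha)=1$.
\item[(D3)] If $\alpha\in\Pi_0$ is attached, then $T_\alpha$ is not a path with simple edges that ends in $\alpha$.
\end{enumerate}
In particular, if $j\to\alpha$, then all nodes in $I_j$ are neighbors of $\alpha$. We define the \emph{active roots} recursively by
\[
\Psi_\alpha=\Bigl\{\alpha+\sum_{j\to\alpha}m(j,\alpha)\delta_j:\ \delta_j\in\Psi_j\Bigr\},\qquad\Psi_i=\bigcup_{\alpha\in I_i}\Psi_\alpha,\qquad\Psi=\bigcup_i\Psi_i .
\]
For $\Phi\subset\Psi$ we put $\n(\Phi)=\bigoplus_{\gamma\in\Phi}\n_\gamma$. Let $\rho\colon\mathbb Z\Pi_0\to\mathbb Z^k$ be the linear map given by $\rho(\alpha)=e_{i(\alpha)}-\sum_jm(j,\alpha)e_j$.

\subsection{Preliminaries}

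\begin{lemma}\label{comp}
Let $T$ be a component of $\Pi_0$ with at least two nodes, one of which is attached. Then $T$ is a path with simple edges, and its only attached node is one of its ends.
\end{lemma}

\begin{proof}
Let $\alpha\in T$ be attached. By (D3), either $T_\alpha$ contains a multiple edge, or $T_\alpha\cap\Theta$ contains a branch node, or $\alpha$ is a branch node with two neighbors in $\Theta$. A connected Dynkin diagram contains at most one multiple edge or branch node altogether. Since the sets $T_\alpha$ with $\alpha\in T$ are disjoint, the claim follows.
\end{proof}

\begin{lemma}\label{roots}
\begin{enumerate}[(1)]
\item Every $\gamma\in\Psi_\alpha$ is a root in which $\alpha$ has coefficient $1$, and every edge of $\supp\gamma$ carries an arrow pointing towards $\alpha$. If $m(j,\alpha)\geq2$, then $\Psi_j$ has one element.
\item We have $\Psi_i=\{\mu\in\NN\Pi_0:\rho(\mu)=e_i\}$.
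\item If $\gamma=\delta+\varepsilon\in\Psi_\alpha$ with $\n_\delta\neq0$, $\n_\varepsilon\neq0$ and $\alpha\in\supp\varepsilon$, then $\delta\in\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\gamma=\alpha+\sum m(j,\alpha)\delta_j$. By induction the $\delta_j$ are roots supported in different branches at $\alpha$, and each contains a neighbor $\beta_j$ of $\alpha$ with coefficient $1$. So they are mutually orthogonal, and $(\alpha,\delta_j)=(\alpha,\beta_j)<0$. If $m(j,\alpha)\geq2$, then $I_j=\{\beta_j\}$ and the branch of $\beta_j$ is a path of short roots. Hence $\Psi_j=\{\delta_j\}$, and $\delta_j$ has the same length as $\beta_j$. In all cases $m(j,\alpha)\leq-(\alpha,\delta_j^\vee)$, so $\gamma$ is a root.

(2) Clearly $\rho(\Psi_i)=\{e_i\}$. For the converse we show by induction on the height that any $\mu\in\NN\Pi_0$ with $\rho(\mu)\in\NN^k$ is a sum of elements of $\Psi$. Choose $\alpha\in\supp\mu$ with $i(\alpha)$ maximal. Then $e_{i(\alpha)}$ has a positive coefficient in $\rho(\mu)$. Thus $\rho(\mu-\alpha)\in\sum_jm(j,\alpha)e_j+\NN^k$. So $\mu-\alpha$ is a sum of elements of $\Psi$, at least $m(j,\alpha)$ of which lie in $\Psi_j$. Together with $\alpha$ these form an element of $\Psi_\alpha$.

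(3) The supports of $\delta$ and $\varepsilon$ are connected, being intersections of the tree $\supp\gamma$ with supports of roots. If all coefficients of $\gamma$ are $1$, then $\delta$ is the part of $\gamma$ cut off by an edge, and this part is active.

Otherwise there is a multiple edge, so $\delta$ and $\varepsilon$ are roots by Lemma~\ref{comp}. We have
\[
\gamma=m(\beta_1+\dots+\beta_s)+\alpha_1+\dots+\alpha_t,\qquad m\geq2,
\]
along a path, where the $\beta_a$ are short, the $\alpha_b$ are long, and $\alpha$ is one of the $\alpha_b$. By (D2) the root system is reduced. If $\delta$ contains some $\alpha_b$, it is again the part of $\gamma$ cut off by an edge. If not, then $\delta=\beta_a+\dots+\beta_{a'}$, which is active for $a=1$. If $a>1$, then $m=2$ and $\gamma$ is a long root orthogonal to $\delta$. Then $\gamma-\delta$ is not a root, a contradiction.
\end{proof}

\subsection{The diagram of a spherical subalgebra}

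\begin{proposition}\label{diag}
Let $\h$ be conformal, spherical and in normal form. Then there is a marked diagram such that
\begin{enumerate}[(1)]
\item $\gamma|_\s=\lambda_i$ for all $\gamma\in\Psi_i$, and $W_i\subset\n(\Psi_i)$;
\item for $\alpha\in I_i$ the projection $W_\alpha$ of $W_i$ to $\n(\Psi_\alpha)$ is non-zero, and $\dim W_i\leq\dim\g_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
A vector field with values in $W_i$ that is homogeneous of degree $m_j$ in $x_j$, $j<i$, has $\s$-weight $\lambda_i-\sum m_j\lambda_j$. As the $\lambda_j$ are independent, this weight determines $i$ and the $m_j$. Let $\Pi_0$ be the set of $\alpha\in\Pi\setminus\Theta$ for which $\n_\alpha$ acts non-trivially on $N/U$. By \eqref{tri}, for $\alpha\in\Pi_0$ and $Y\in\n_\alpha$ we have
\[
\xi_Y(x)=b_\alpha(Y,x)\in W_{i(\alpha)},
\]
where $b_\alpha$ is homogeneous of some degree $m(j,\alpha)$ in $x_j$, and $m(j,\alpha)=0$ for $j\geq i(\alpha)$. Every $i$ is of the form $i(\alpha)$, since $N$ is transitive on $W$. This defines the diagram, and (D1) holds.

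\emph{Step 1: If $(y,x)$ has an open $RS$-orbit, then $b_\alpha(\g_\alpha^y,x)=W_i$, where $i=i(\alpha)$.} By (F1) and analyticity, the set of $(y,x)$ with $b_\alpha(\g_\alpha^y,x)\neq0$ is dense. It is invariant, so it contains every open orbit. The subspace $b_\alpha(\g_\alpha^y,x)$ is stable under the isotropy group of $y$ and the $x_j$, $j\neq i$. This group acts on $W_i$ by similarities with an open orbit, hence irreducibly. The claim follows, and so does $\dim W_i\leq\dim\g_\alpha$.

\emph{Step 2: Proof of (D2).} Let $m=m(j,\alpha)>0$ and $\beta\in I_j$. With $(y,x)$ as in Step~1, choose $X\in\g_\beta^y$ with $b_\beta(X,x)=x_j$, and $Y\in\g_\alpha^y$ with $b_\alpha(Y,x)\neq0$. Since $b_\beta$ depends neither on $x_j$ nor on $x_{i(\alpha)}$, the field $(\ad\xi_X)^m\xi_Y$ has the value $\pm m!\,b_\alpha(Y,x)\neq0$ at $x$. So $\alpha+m\beta$ is a root, which means $m\leq-(\alpha,\beta^\vee)$. If $2\beta\in\Sigma$, then $\g_{\alpha+2\beta}=[[\g_\beta,\g_\beta],\g_\alpha]$ by (F1) and (F2). The fields coming from $\n_\beta$ commute with each other, so $m=2$ is impossible.

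\emph{Step 3: Proof of (D3).} Suppose that $T_\alpha$ is a path of $a\geq2$ nodes with simple edges that ends in $\alpha$. The corresponding simple subalgebra is $\lie{sl}(a+1,\FF)$ with $\FF=\RR,\CC,\HH$, or it is $\lie e_{6(-26)}$, in which case $\FF=\OO$ and $a=2$. We have $\n_\alpha=\FF^a$, the spaces $\g_\alpha^y$ are the $\FF$-lines, and $\el\cap\p$ acts by Hermitian matrices.

The common kernel of $\rr\cap\p$ in $\n_\alpha$ is thus an $R$-stable $\FF$-subspace. (For $\OO$ this means zero, a line or $\OO^2$.) It is the orthogonal complement of $[\rr\cap\p,\n_\alpha]$, on which $b_\alpha$ vanishes, so it is non-zero. Since $\rr$ is elliptic, it is all of $\n_\alpha$. So $R$ acts by isometries on $\FF P^{a-1}\times\prod\Sph(W_j)$, and its open orbits there are connected components. By Step~1 there is then an $x$ such that $b_\alpha(\cdot,x)$ maps \emph{every} $\FF$-line onto $W_{i(\alpha)}$. But the preimage of a hyperplane is a real hyperplane of $\FF^a$ and contains an $\FF$-line. This is a contradiction.

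\emph{Step 4: Proof of (1) and (2).} For $\mu\in\NN\Pi_0$ we have $\mu|_\s=\sum\rho(\mu)_j\lambda_j$. If $\n_\mu\not\subset\uu$, then $\mu\in\NN\Pi_0$ and $\n_\mu$ acts by constant fields. So $\rho(\mu)=e_i$ for some $i$, and Lemma~\ref{roots}(2) gives (1). Finally, let $b_\alpha(Y,x)\neq0$. Each $x_j\in W_j\subset\n$ acts by the constant field $x_j$. Hence the field of $\prod_j(\ad x_j)^{m(j,\alpha)}Y\in\n(\Psi_\alpha)$ does not vanish at $0$. This shows $W_\alpha\neq0$.
\end{proof}

\section{Conformal spherical subalgebras}

\subsection{Notation}

A \emph{datum} over $\Theta$ consists of a marked diagram together with
\begin{itemize}
\item an elliptic subalgebra $\rr\subset\el$;
\item $\rr$-submodules $W_i\subset\n(\Psi_i)$ that are annihilated by $\rr\cap\p$, satisfy \eqref{T}, and have a non-zero projection $W_\alpha$ to $\n(\Psi_\alpha)$ for each $\alpha\in I_i$;
\item an algebraic subalgebra $\s\subset\lie a_\Theta$ on which all roots in $\Psi_i$ restrict to the same form $\lambda_i$, such that $\lambda_1,\dots,\lambda_k$ are linearly independent.
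\end{itemize}
Such an $\s$ exists for every diagram, since for $t\in\RR^k$ there is an $X\in\lie a_\Theta$ with $\alpha(X)=\rho(\alpha)\cdot t$ for all $\alpha\in\Pi_0$. We put $\uu=\n\ominus\bigoplus W_i$ and $\uu_j=\n(\Psi_j)\ominus W_j$. The class $j$ is called \emph{full} if $\uu_j=0$. Since $W_j$ is irreducible, its projection to any $\n_\delta$ is zero or injective.

A component $T$ of $\Pi_0$ is \emph{of field type} if it has no attached node and the algebra $\g_T$ generated by the $\g_{\pm\beta}$, $\beta\in T$, is split or complex. Let $\FF=\RR$ or $\CC$ accordingly. For $\alpha\in T$ the iterated bracket is then an isomorphism
\[
\kappa\colon\g_\alpha\otimes_\FF\bigotimes_{j\to\alpha}\n(\Psi_j)^{\otimes m(j,\alpha)}\to\n(\Psi_\alpha),
\]
because all root spaces are $\FF$-lines and all partial sums in the proof of Lemma~\ref{roots}(1) are roots. Let $\kappa^*$ be its adjoint.

We call a datum \emph{admissible} if every $\alpha\in\Pi_0$, with component $T$, obeys one of the following rules.
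\begin{enumerate}
\item[(R1)] All classes $j\to\alpha$ are full. (There may be none, and $W_\alpha$ is unrestricted.)
\item[(R2)] $T$ is of field type, $W_j$ is an $\FF$-line for all $j\to\alpha$, and $\kappa^*(W_\alpha)$ lies in the $\FF$-line $\g_\alpha\otimes\bigotimes_jW_j^{\otimes m(j,\alpha)}$.
\item[(R3)] $T$ is not of field type and exactly one class $j\to\alpha$ is not full. We have $\Psi_\alpha=\varepsilon+\Psi_j$ for a root $\varepsilon$ orthogonal to $\Theta$ with $(\delta,\varepsilon^\vee)=-1$ for all $\delta\in\Psi_j$. For some $w\in\n(\Psi_\alpha)$,
\[
W_j=[\g_{-\varepsilon},w]\quad\text{and}\quad W_\alpha\subset Z(w):=\{w'\in\n(\Psi_\alpha):[\g_{-\varepsilon},w']\subset[\g_{-\varepsilon},w]\}.
\]
\end{enumerate}
The spaces $Z(w)$ are listed in Lemma~\ref{cliff}.

\subsection{The subalgebra condition}

For $\alpha\in\Pi_0$ and $j\neq i(\alpha)$ consider the condition
\begin{equation}\label{star}
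W_\alpha\perp[\n_\varepsilon,\uu_j]\quad\text{for all }\varepsilon\in\NN\Pi_0\text{ with }\varepsilon+\Psi_j\subset\Psi_\alpha .
\end{equation}

\begin{lemma}\label{full}
Suppose that \eqref{star} holds for an arrow $j\to\alpha$, that $\Psi_j=\{\delta\}$, and that $\supp\delta$ has no attached node. If $m(j,\alpha)\geq2$, or if $\delta$ is not shorter than $\alpha$, then $j$ is full.
\end{lemma}

\begin{proof}
Here $\n_\delta=\g_\delta$ and $\delta\perp\Theta$. For $\gamma\in\Psi_\alpha$ we have $(\gamma,\delta^\vee)=2m(j,\alpha)+(\alpha,\delta^\vee)\geq1$. By (F2), $[\n_{\gamma-\delta},X]=\n_\gamma$ for every non-zero $X\in\g_\delta$. So $\uu_j\neq0$ would force $W_\alpha=0$.
\end{proof}

\begin{lemma}\label{arrows}
The space $\uu$ is a subalgebra if and only if \eqref{star} holds for all arrows $j\to\alpha$.
\end{lemma}

\begin{proof}
The space $\uu$ is the sum of the $\uu_j$ and of the $\n_\mu$ with $\mu\notin\Psi$. By Lemma~\ref{roots}(2) and (3), it is a subalgebra if and only if \eqref{star} holds for all pairs $(j,\alpha)$. We assume \eqref{star} for the arrows and prove it for the other pairs by induction on $i(\alpha)$.

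Let $\varepsilon+\Psi_j\subset\Psi_\alpha$ and $\delta\in\Psi_j$, and write $\gamma=\varepsilon+\delta=\alpha+\sum m(l,\alpha)\delta_l$. Then $\supp\delta\subset\supp\delta_l$ for one $l$. Let $\beta$ be the neighbor of $\alpha$ in $\supp\delta_l$. As $j\neq l$, there is an arrow from $j$ to a node of $\supp\delta_l$. So the supports of all roots in $\Psi_j$ lie strictly behind $\beta$, as seen from $\alpha$. If $m(l,\alpha)\geq2$, this branch is a path of short roots without attached nodes, and $\uu_j=0$ by Lemma~\ref{full}.

So let $m(l,\alpha)=1$, and put $\varepsilon_1=\gamma-\delta_l$ and $\varepsilon_2=\delta_l-\delta$. We claim that $\n_\varepsilon=[\n_{\varepsilon_2},\n_{\varepsilon_1}]$. The space $\n_\varepsilon$ is spanned by elements $\ad X_1\cdots\ad X_p\,Y$ with $Y\in\n_\alpha$ and each $X_a$ in some $\n_{\beta'}$, $\beta'\in\Pi_0\setminus\{\alpha\}$. Factors from different branches at $\alpha$ commute. We may therefore apply those from the other branches first, and obtain $Y_1\in\n_{\varepsilon_1}$. All remaining factors commute with $Y_1$, except for the single one in $\n_\beta$. The Jacobi identity now gives the claim.

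We have $[\n_{\varepsilon_1},\uu_j]=0$ by (F1), and $[\n_{\varepsilon_2},\uu_j]\subset\uu_l$ by induction. Hence $[\n_\varepsilon,\uu_j]\subset[\n_{\varepsilon_1},\uu_l]$, which is orthogonal to $W_\alpha$.
\end{proof}

\begin{proposition}\label{rules}
The space $\uu$ is a subalgebra if and only if the datum is admissible.
\end{proposition}

\begin{proof}
We fix $\alpha$, with component $T$, and show that \eqref{star} holds for all $j\to\alpha$ if and only if $\alpha$ obeys one of the rules. For a full class, \eqref{star} is void.

Let $T$ be of field type. The spaces $[\n_\varepsilon,\uu_j]$ in \eqref{star} span the image under $\kappa$ of the tensors with a factor in $\FF\uu_j$. As $W_\alpha\neq0$, condition \eqref{star} forces $\FF\uu_j\neq\n(\Psi_j)$. Since $W_j$ embeds into a root space, $\uu_j$ has real codimension at most $\dim_\RR\FF$. So $\uu_j$ is an $\FF$-hyperplane. Given this, \eqref{star} is the last condition in (R2).

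Now let $T$ not be of field type. Restricted root systems with a branch node occur only for split or complex algebras. Together with Lemma~\ref{comp}, this shows that $T$ is a path. So if $j\to\alpha$ and $\beta\in I_j$, then $\Psi_\beta$ has one element. Note that if $\Psi_\alpha=\varepsilon+\Psi_j$ and $\n_\varepsilon=\g_\varepsilon$, then \eqref{star} is equivalent to
\begin{equation}\label{dual}
[\g_{-\varepsilon},W_\alpha]\subset W_j .
\end{equation}
Thus (R3) implies \eqref{star}. Conversely, assume \eqref{star}, and let $j\to\alpha$ not be full. We first find $\varepsilon$.

\emph{Case 1: $I_j=\{\beta\}$ and $\Psi_j=\{\delta\}$.} By Lemmas~\ref{comp} and~\ref{full} we have $m(j,\alpha)=1$, and either $\supp\delta$ contains the attached node of $T$, or $\delta$ is shorter than $\alpha$. In both situations $\alpha$ is not shorter than $\beta$. Moreover, $\alpha$ and the nodes on its other side are not attached and are joined by simple edges. If an arrow $l\to\alpha$ comes from that side, with $\Psi_l=\{\delta_l\}$, then $l$ is full by Lemma~\ref{full}, and we put $\varepsilon=\alpha+\delta_l$. Otherwise we put $\varepsilon=\alpha$. Then $(\delta,\varepsilon^\vee)=(\beta,\alpha^\vee)=-1$.

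\emph{Case 2: $I_j=\{\beta,\beta'\}$ and $\Psi_j=\{\delta,\delta'\}$.} Then $\alpha$ is not attached, and we put $\varepsilon=\alpha$. We must show that neither neighbor is longer than $\alpha$. Suppose that $\beta'$ is. Then $T$ has no attached node, and $\g_T$ is of type $C_r$, $r\geq3$, or $F_4$. As it is neither split nor complex, the multiplicities satisfy $\dim\g_\alpha>\dim\g_{\beta'}=\dim\g_{\delta'}$.

Let $0\neq w\in W_\alpha$. By (F2) we have $\n(\Psi_\alpha)=[\g_\alpha,\n(\Psi_j)]$, so $[\g_{-\alpha},w]$ is a non-zero subspace of $W_j$. Since $W_j$ embeds into $\g_\delta$, the component of $w$ in $\g_{\alpha+\delta}$ is non-zero. Then (F2) gives $\dim W_j\geq\dim\g_\alpha$. But $W_j$ also embeds into $\g_{\delta'}$, a contradiction.

In both cases let $0\neq w\in W_\alpha$. By \eqref{T}, the isotropy group $R_w$ acts irreducibly on $W_j$. It preserves the non-zero subspace $[\g_{-\varepsilon},w]$, which therefore equals $W_j$. Now \eqref{dual} says that $W_\alpha\subset Z(w)$.
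\end{proof}

In the situation of (R3), choose an orthonormal basis $Y_0,\dots,Y_{d-1}$ of $\g_{-\varepsilon}$. By (F2) we may define endomorphisms $J_a=(\ad Y_0)^{-1}\ad Y_a$ of $\n(\Psi_\alpha)$. Let $\mathcal J$ be their span.

\begin{lemma}\label{cliff}
The maps $J_1,\dots,J_{d-1}$ are anticommuting orthogonal complex structures, and $d\in\{1,2,3,4,6,8\}$. If $d=8$, then $\n(\Psi_\alpha)=\OO\otimes\RR^t$ with $t\in\{2,3\}$. The space $Z(w)$ is given by the following table.
\begingroup\renewcommand*{\arraystretch}{1.2}
\[
\begin{array}{|c|l|}\hline
d&Z(w)\\\hline
1,\ 2&\mathcal Jw\\
3&\RR w\\
4&\mathcal Jw\text{ if $w$ is an eigenvector of $J_1J_2J_3$, and $\RR w$ otherwise}\\
6&\RR w\oplus\RR J_1\cdots J_5w\\
8&\mathcal Jw,\text{ a plane, or }\RR w,\text{ according as $w$ has rank $1$, $2$ or $3$}\\\hline
\end{array}
\]
\endgroup
In coordinates with $w=(1,u,0,\dots)$ and $u\in\operatorname{Im}\OO$, the plane is $\{(a,au,0,\dots):a\in\RR\oplus\RR u\}$.
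\end{lemma}

\begin{proof}
The coroot $\varepsilon^\vee$ acts on $\n(\Psi_\alpha)$ by $1$. It does not have the eigenvalue $3$, because $G_2$ is of field type. Hence $\g_\varepsilon$ annihilates $\n(\Psi_\alpha)$, and
\[
|[Y,v]|^2=-\langle[[\theta Y,Y],v],v\rangle=c\,|Y|^2|v|^2\qquad(Y\in\g_{-\varepsilon},\ v\in\n(\Psi_\alpha))
\]
with a constant $c>0$. Polarization gives the first claim. The non-zero elements of $Z(w)$ are the $w'\in\mathcal Jw$ with $\mathcal Jw'=\mathcal Jw$.

By the previous proof, $d=\dim\g_\alpha$, and $\alpha$ has a neighbor that is not longer than $\alpha$. The table of multiplicities leaves only the stated values. For $d\leq2$ the space $\mathcal J$ is a field, so $Z(w)=\mathcal Jw$.

Let $d=4$. If $w$ is an eigenvector of $J_1J_2J_3$, then $\mathcal Jw$ is a Clifford submodule and equals $Z(w)$. Otherwise $w$ generates a module $\HH\oplus\HH$, with $w=(1,1)$ and $\mathcal J=\HH$ acting by $y(a,b)=(ya,by)$. Then $(a,a)\in Z(w)$ if and only if $a$ is real.

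The value $d=3$ occurs only for the long simple root of $\lie{sp}(r,r)$, and then $\dim\n(\Psi_\alpha)=4$. Thus $\mathcal Jw=(J_1J_2w)^\perp$, which determines $\RR w$.

The value $d=6$ occurs only for $\lie e_{6(-14)}$, and then $\dim\n(\Psi_\alpha)=8$. This Clifford module is unique, so we can add generators $J_6,J_7$ with $J_6J_7=\pm J_1\cdots J_5$. Then $(\mathcal Jw)^\perp=J_6(\RR w\oplus\RR J_6J_7w)$, which gives the result.

For $d=8$, Cases~1 and~2 leave only one possibility. The component $T$ consists of the two short simple roots of $\lie e_{7(-25)}$ or $\lie e_{8(-24)}$, and $\beta$ is attached to a path of $t-1$ long roots. The corresponding algebra $\lie{sl}(t,\RR)$ commutes with $\g_{\pm\varepsilon}$. So $\n(\Psi_\alpha)=\OO\otimes\RR^t$, with $\mathcal J$ acting by left multiplication, and any unit vector may serve as $1\in\OO$. We can arrange $w=(1,u_2,\dots,u_r,0,\dots)$ with linearly independent imaginary $u_b$. Then $aw\in Z(w)$ if and only if $y(au_b)=(ya)u_b$ for all $y$ and $b$. This means $a\in\RR\oplus\RR u_b$ for all $b$.
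\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $\g$ be a real semisimple Lie algebra and $\Theta\subset\Pi$. The assignment
\[
\h=\rr\oplus\s\oplus\bigl(\n\ominus(W_1\oplus\dots\oplus W_k)\bigr)
\]
is a bijection from the admissible data over $\Theta$, up to renumbering of the classes, onto the conformal spherical algebraic subalgebras in normal form with respect to $\Theta$.

Every conformal spherical subalgebra of $\g$ is conjugate to a subspace $\h_0$ of such an $\h$ as in Corollary~\ref{nonalg}. The amenable ones are those with $\rr\subset\lie k$, and those contained in a minimal parabolic subalgebra are obtained for $\Theta=\emptyset$.
\end{theorem}

\begin{proof}
An admissible datum gives a subalgebra by Proposition~\ref{rules}, and it is spherical by Proposition~\ref{critconf}. Surjectivity follows from Propositions~\ref{critconf}, \ref{diag} and~\ref{rules}.

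For injectivity, note that $\h$ determines $\rr$, $\s$ and the weight spaces $W_i$. A node $\alpha\in\Pi\setminus\Theta$ lies in $\Pi_0$ if and only if the ideal of $\n$ generated by $\n_\alpha$ is not contained in $\uu$. Finally, $\alpha|_\s$ determines $i(\alpha)$ and the $m(j,\alpha)$. The remaining statements follow from Lemma~\ref{normal} and Corollary~\ref{nonalg}.
\end{proof}

Suppose that $\alpha\in\Pi\setminus\Theta$ is not attached, that $2\alpha\notin\Sigma$, and that $\g_\alpha\subset W$. A representative $k_\alpha\in K$ of the reflection in $\alpha$ normalizes $\el$ and $\n\ominus\g_\alpha$. So $\Ad(k_\alpha)\h$ is again in normal form, and it is conformal if $\h$ is. We call this operation an \emph{elementary reflection}.

\begin{theorem}\label{conj}
Let $\h$ and $\h'$ be given by admissible data over $\Theta$ and $\Theta'$. They are $G$-conjugate if and only if $\Theta=\Theta'$ and $\h'$ is obtained from $\h$ by elementary reflections followed by an element of $K_\Theta\exp(\lie a_\Theta)$. Two subalgebras with algebraic hulls $\h$ and $\h'$ are conjugate if and only if such a transformation maps one onto the other.
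\end{theorem}

\begin{proof}
Since $RS$ has an open orbit in $W$, it fixes no non-zero vector of $W$. So its centralizer in $N$ lies in $U$. As $N$ acts simply transitively on the Levi factors of $\q$, those containing $\rr\oplus\s$ are conjugate under this centralizer.

Let $\Ad(g)\h=\h'$ and put $\q''=\Ad(g)^{-1}\q'$, where $\q'$ belongs to $\Theta'$. Both $\q$ and $\q''$ are minimal among the parabolic subalgebras containing $\h$. The algebra $(\q\cap\q'')+\n$ is parabolic and contains $\h$, so it equals $\q$. The same holds with the roles exchanged. Hence $\q$ and $\q''$ have a common Levi factor containing $\rr\oplus\s$. After changing $g$ by an element of $U$, we may assume that it is $\el$.

If $\q''\neq\q$, then some $\alpha\in\Pi\setminus\Theta$ is negative on the chamber of $\q''$ in $\lie a_\Theta$. Since $\uu$ lies in the nilradical of $\q''$, we get $\n_{t\alpha}\subset W$ for all $t\geq1$. The $\lambda_i$ are independent, so $\n_{2\alpha}=0$. The dimension bound in Proposition~\ref{diag} gives $\n_\alpha=\g_\alpha$, so $\alpha$ is not attached. Thus the elementary reflection in $\alpha$ is defined. Applying it to $\h$ and $\q''$ decreases the number of roots separating $\q$ from $\q''$. By induction we may assume $\q''=\q$. Then $\Theta=\Theta'$ and $g\in Q$.

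After changing $g$ by elements of the unipotent radical of $H'$, we may assume first that $\Ad(g)(\rr\oplus\s)=\rr'\oplus\s'$, and then that $g\in L$. Write $g=g_0\exp X$ with $g_0\in K_\Theta$ and $X\in\el\cap\p$. Both algebras are $\theta$-stable, so $\theta(g)^{-1}g=\exp2X$ normalizes $\rr\oplus\s$, and hence so does $X$. The component of $X$ orthogonal to $\rr\oplus\s$ then centralizes $\rr$ and therefore lies in $\lie a_\Theta$. Thus $g\in K_\Theta\exp(\lie a_\Theta)R$.

We have changed $g$ only by elements of $H$ and $H'$. These preserve all ideals of $\h$ and $\h'$, which proves the last statement.
\end{proof}

\begin{ex}
Let $\g=\lie{so}(p,q)$ with $2\leq p<q$, and let $\Theta=\emptyset$. Only the short simple root $\beta$ can have multiplicity greater than $1$. So all $W_i$ are lines, except possibly when $I_i=\{\beta\}$. In that case $W_i$ is any non-zero subspace of $\RR^{q-p}$ if no arrow leaves the class. It is a line if an arrow with $m=1$ leaves it, and it is all of $\RR^{q-p}$ if $m=2$. Condition \eqref{T} says that $\rr$ acts on $W_i$ as in \eqref{MSB} whenever $\dim W_i\geq2$.
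\end{ex}

\begin{ex}
Let $\g=\lie{sl}(4,\HH)$ and $\Theta=\emptyset$, with $I_1=\{\alpha_1,\alpha_3\}$, $I_2=\{\alpha_2\}$ and $1\to\alpha_2$. Rule (R3) forces $\dim W_1=4$ and $\dim W_2=1$. An instance is
\[
\uu=\{X\in\n:X_{12}=X_{34},\ \operatorname{Re}(X_{13}+X_{24})=0\},\qquad\rr=\{\operatorname{diag}(a,b,a,b):a,b\in\operatorname{Im}\HH\}.
\]
\end{ex}

\begin{ex}
In real rank $1$ there are no arrows, and we recover the criterion of \cite{Ki,KS}. Let $\g=\lie{sp}(n,1)$ with $n\geq5$, so that $\g_\alpha=\HH^{n-1}\supset\HH^4$. For $0\leq t\leq1$ put
\[
W^t=\bigl\{(\sqrt t\,x,\sqrt{1-t}\,x_1,\sqrt{1-t}\,x_2,\sqrt{1-t}\,x_3):\ x=x_1i+x_2j+x_3k\in\operatorname{Im}\HH\bigr\}.
\]
Let $a\in R=\mathrm{Sp}(1)$ act by $v\mapsto\operatorname{diag}(a,a\Ad(a))\,v\,a^{-1}$, where $\Ad(a)\in\mathrm{SO}(3)$. This action is transitive on $\Sph(W^t)$, so $\rr\oplus\lie a\oplus(\n\ominus W^t)$ is spherical. The quaternionic inner product of two orthonormal vectors of $W^t$ has norm $t$. By Theorem~\ref{conj} these subalgebras are therefore pairwise non-conjugate. The spaces $W^t$ belong to a family in \cite[Theorem~A]{DDR}. The table for $\lie{sp}(n,1)$ in the arXiv version of \cite{KM} contains only the cases $t=0$ and $t=1$.
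\end{ex}

\section{Simple Lie algebras of real rank 2}

Let $\g$ be simple of real rank $2$, and let $\h$ be in normal form. If $\uu=0$, then $\h$ is reductive and \cite{KKPS1} applies. In view of Theorem~\ref{main} we may therefore assume that $\uu\neq0$ and $[\rr\cap\p,W]\neq0$.

Then $\Pi=\{\alpha,\beta\}$ and $\Theta=\{\beta\}$. We have $\el=\el_1\oplus\lie m_1\oplus\lie a_\Theta$, with $\el_1$ simple of real rank $1$ and $\lie m_1$ compact. Likewise $\rr=\rr_1\oplus\cc$, with $\rr_1\subset\el_1$ simple of real rank $1$ and $\cc$ compact. The algebra $\s$ is $0$ or $\lie a_\Theta$. We write $\n_t=\n_{t\alpha}$.

\begin{theorem}\label{ranktwo}
Under these assumptions $\h$ is spherical if and only if one of the following holds.
\begin{enumerate}[(1)]
\item We have $\rr_1\neq\el_1$ and $\s\neq0$. The space $W$ lies in $\n_1$ and is the standard module $\FF^2$ of $\rr_1\cong\lie{sl}(2,\FF)$, where $\FF\in\{\RR,\CC,\HH,\OO\}$ and $\lie{sl}(2,\OO)=\lie{so}(9,1)$. The group $R\cap K$ has an open orbit in $\Sph\bigl((\el_1\ominus\rr_1)\cap\p\bigr)\times\Sph(W)$.
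\item We have $\rr_1=\el_1$, and $\h$ occurs in the following table.
\end{enumerate}
\begingroup\small\renewcommand*{\arraystretch}{1.25}\setlength\arraycolsep{3pt}
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
&\g&\el_1&\lie m_1&\n_1&W&\text{condition}\\\hline
1&\lie{su}(2,n+2;\FF)&\lie{sl}(2,\FF)&\lie u(n;\FF)&\FF^2\otimes\FF^n&\FF^2\otimes E&\dim_\FF E=1\text{ or }(\dagger)\\
2&\lie{su}(2,n+2;\FF),\ \FF\neq\RR&\lie{su}(1,n+1;\FF)&\operatorname{Im}\FF&\FF^{1,n+1}&\n_1&\s\neq0\\
3&\lie{so}^*(10)&\lie{sl}(2,\HH)&\lie u(1)&\HH^2&\n_1&\text{none}\\
4&\lie{so}^*(10)&\lie{su}(1,3)&\lie{sp}(1)&\HH^3&\n_1&\s\neq0,\ \cc=\lie m_1\\
5&\lie e_{6(-14)}&\lie{so}(1,7)&\lie u(1)&\CC^8&\n_1&\s\neq0,\ \cc=\lie m_1\\
6&\lie e_{6(-14)}&\lie{su}(1,5)&0&\RR^{20}&\n_1&\s\neq0\\
7&\lie{so}(5,\CC),\ \g_{2(2)},\ \g_2(\CC)&\lie{sl}(2,\FF)&\operatorname{Im}\FF&\FF^2&\n_1\oplus W'&(\ddagger)\\\hline
\end{array}
\]
\endgroup
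Here $\lie{su}(p,q;\FF)$ means $\lie{so}(p,q)$, $\lie{su}(p,q)$ or $\lie{sp}(p,q)$, and $\lie u(n;\FF)$ means $\lie{so}(n)$, $\lie u(n)$ or $\lie{sp}(n)$. We have $n\geq1$, except that $\lie{sp}(2,2)$ is allowed in line~$2$. The space $E\subset\FF^n$ is a $\cc$-stable $\FF$-subspace, and $W'\subset\n_2=\FF$ is a $\cc$-stable real subspace, possibly zero. The two conditions are:
\begin{enumerate}
\item[$(\dagger)$] $\s\neq0$, and $\cc$ acts on $E$ as $\lie{so}(E)$, $\g_2$ or $\lie{spin}(7)$ from \eqref{MSB} if $\FF=\RR$; as $\lie u(E)$, or as $\lie{su}(E)$ with $\dim_\CC E\geq3$, if $\FF=\CC$; and as $\lie{sp}(E)$ if $\FF=\HH$.
\item[$(\ddagger)$] $CS$ has an open orbit in $W'$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The case $\rr_1\neq\el_1$.} The manifold $\F$ is the boundary of the hyperbolic space of $\el_1$, in which $R$ has a proper totally geodesic orbit. The complement of the boundary of this orbit is dense in $\F$. Via normal geodesics it is the unit normal bundle $R\times_{R\cap K}\Sph(\nu)$, where $\nu=(\el_1\ominus\rr_1)\cap\p$. By Proposition~\ref{crit}, $\h$ is spherical if and only if $(R\cap K)S$ has an open orbit in $\Sph(\nu)\times W$. As in Proposition~\ref{critconf}, this means that $\s\neq0$, that $W$ lies in one $\n_t$, and that $R\cap K$ has an open orbit in $\Sph(\nu)\times\Sph(W)$. Since $\n_1$ generates $\n$, we have $t=1$.

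In this situation $RS$ is transitive on $W\setminus\{0\}$. The linear groups with this property are listed in \cite[Section~6]{Kr}. A non-compact simple factor is one of $\mathrm{SL}(n,\RR)$, $\mathrm{SL}(n,\CC)$, $\mathrm{SL}(n,\HH)$, $\mathrm{Sp}(2n,\RR)$, $\mathrm{Sp}(2n,\CC)$ or $\mathrm{Spin}(9,1)$, and $W$ is its natural module. As $\rr_1$ has real rank $1$, we obtain (1).

\emph{The case $\rr_1=\el_1$: the possible spaces $W$.} If $\n$ is Abelian, then it is an irreducible $\el_1$-module, contradicting $0\neq\uu\neq\n$. If $\Sigma$ is of type $G_2$, sphericity implies $\dim W\leq\dim\el-\dim\F=3\dim\FF$. This excludes the case of short $\beta$, where $\n_1=S^3\FF^2$. The remaining pairs $(\g,\beta)$ are those in the table.

In line~1, the $\el_1$-module $\n_2$ is irreducible and not isomorphic to $\FF^2$, and every non-zero submodule of $\n_1$ has non-zero brackets. So $\uu\supset\n_2$ and $W=\FF^2\otimes E$. In all other lines $\n_1$ is irreducible, so $\uu\subset[\n,\n]$. In lines~3--6 the module $[\n,\n]=\n_2$ is irreducible, which gives $W=\n_1$. In line~2, let $f$ be the invariant quadratic form on $\n_1$. If $W\cap\n_2\neq0$, then $f(x_1)/|x_2|$ is a non-constant $RS$-invariant. So $W=\n_1$ here as well.

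In line~7 we have $\n_3=0$ or $\n_3=\FF^2$, and the dimension bound gives $\n_3\subset\uu$. The group $R_1$ has an open orbit in $\F\times\FF^2$ and acts trivially on $\n_2$. Hence $(\ddagger)$ is necessary and sufficient.

\emph{The conditions in lines~1--6.} The group $R$ is transitive on $\F$, with isotropy group $(M\cap R)A_1N_1$, where $A_1=\exp(\RR\beta^\vee)$ and $N_1=\exp(\g_\beta\oplus\g_{2\beta})$. Put $\tilde\beta=2\beta$ if this is a root, and $\tilde\beta=\beta$ otherwise. Let $0\neq v\in W\cap\g_\alpha$. By (F2), $\ad v$ is injective on $\g_{\tilde\beta}$, and it maps $\g_\beta$ bijectively onto $\g_{\alpha+\beta}$ if $\tilde\beta=2\beta$. Therefore the $N_1$-orbit of a vector with $\g_\alpha$-component $v$ meets $v+D_v$ exactly once, where
\[
D_v=(W\cap\g_{\alpha+\tilde\beta})\ominus[\g_{\tilde\beta},v].
\]
So $\h$ is spherical if and only if $(M\cap R)A_1S$ has an open orbit in the set of pairs $(v,z)$ with $z\in D_v$.

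We have $D_v=0$ in line~3, and in line~1 if $\dim_\FF E=1$. In these cases $(M\cap R_1)A_1$ already has an open orbit. In all other cases $D_v\neq0$. Then the condition is that $\s\neq0$ and that $M\cap R$ has an open orbit in the set of pairs of unit vectors $(v,z)$.

In line~1 these are the orthonormal pairs in $E$. The identity component of $M\cap R_1$ acts trivially for $\FF=\RR$, by the scalars $(t,t^{-1})$ for $\FF=\CC$, and by two independent unit scalars for $\FF=\HH$. We go through \eqref{MSB}. For $\FF=\RR$, only $\lie{so}(E)$, $\g_2$ and $\lie{spin}(7)$ have an isotropy algebra with an open orbit in $\Sph(v^\perp)$. For $\FF=\HH$, transitivity on $\Sph(E)$ forces $\lie{sp}(E)$, which suffices. For $\FF=\CC$ and $l=\dim_\CC E$, the image of $\cc$ has semisimple part $\lie{su}(l)$ or $\lie{sp}(l/2)$. For $l\geq4$ the latter leaves $|\omega(v,z)|$ invariant, where $\omega$ is the symplectic form. The former suffices for $l\geq3$. For $l=2$ the determinant $\det(v,z)$ has to be moved, which requires $\lie u(2)$.

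In line~2 we have $\dim D_v=1$, and $M\cap R_1$ is transitive on $\Sph(\g_\alpha)$.

In lines~4 and~6, the bracket with the line $\g_{2\beta}$ identifies $D_v$ with $v^\perp\subset\g_\alpha$. In line~6, $M\cap R_1$ acts on $\g_\alpha$ as $\mathrm{SO}(6)$, which suffices. In line~4, $\lie m\cap\el_1$ and $\lie m_1$ act on $\g_\alpha=\HH$ by left and right multiplication. So the isotropy algebra of $v$ acts on $v^\perp$ as $\cc\subset\lie{so}(3)$, and we need $\cc=\lie m_1$.

In line~5, $\lie m\cap\el_1=\lie{su}(4)$ acts on $\g_\alpha=\CC^4$ and on its dual $\g_{\alpha+\beta}$, while $\lie m_1$ acts on both by the same scalars. The space $D_v$ is the complex line fixed by the isotropy group $\mathrm{SU}(3)$ of $v$. An element $(g,t)\in\mathrm{SU}(4)\times\mathrm U(1)$ that fixes $v$ acts on $D_v$ by $t^2$. So the condition is again $\cc=\lie m_1$.
\end{proof}

The last condition in (1) is decided by Proposition~\ref{spheres}. The proof of Theorem~\ref{conj} also applies to the subalgebras in Theorem~\ref{ranktwo}. No reflection is needed, since $\n_{t\alpha}\subset W$ for all $t$ would give $\uu=0$. Hence two of them are $G$-conjugate if and only if they have the same $\Theta$ and are conjugate under $K_\Theta\exp(\lie a_\Theta)$. Together with Theorem~\ref{main}, Corollary~\ref{nonalg} and \cite{KKPS1}, this describes all spherical subalgebras of the simple Lie algebras of real rank~$2$.

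\end{document}
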